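# Dual Uniqueness Is Enough: Rate Optimality of the Certainty Equivalent Heuristic for Online Linear Programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Certainty Equivalent (CE) heuristic allocates resources by re-solving a fluid program in every period. Chen and Wang (2025) showed that it is nearly minimax optimal over two classes of regular distributions. They suggested that what really decides its performance is uniqueness of the fluid dual solution.

We prove that dual uniqueness alone makes CE rate-optimal, distribution by distribution. Take any bounded request distribution whose fluid duals are unique, and any $\gamma>0$. If some online policy has regret $O(T^\gamma)$ uniformly in the initial inventory, then so does CE. No density, smoothness, growth or non-degeneracy condition is needed. The same holds when the distribution is unknown and the heuristic re-solves with the requests seen so far. An explicit Bernstein-type condition determines the optimal exponent.

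We also treat non-unique duals. If all optimal duals price the same set of resources, CE loses exactly $(\pi/2-1)\,w\sqrt T+o(\sqrt T)$ against the optimal policy, where $w$ is a Gaussian width of the dual optimal set. Without that proviso, CE can have bounded regret even though $w>0$.

*Key Words:* Certainty Equivalent Heuristic, Online Linear Programming, Dual Uniqueness, Regret Analysis, Network Revenue Management

## 1 Introduction

In online linear programming (OLP), $T$ random requests arrive one at a time and compete for a fixed stock of resources. The model covers the multisecretary problem, network revenue management and order fulfillment. Its standard algorithm is the certainty equivalent heuristic (CE). In each period CE solves the fluid program for the remaining inventory and follows the solution.

Sharp guarantees for CE have been proved one class of distributions at a time. One assumes enough regularity to compute a regret rate, and then exhibits a member of the class on which no policy does much better. This leaves two gaps. Nothing follows for distributions outside the class. Inside it, a better policy might still beat CE by a polynomial factor on the distribution one actually faces.

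Chen and Wang (2025) showed that the customary non-degeneracy conditions are not what CE needs. They proposed uniqueness of the fluid dual solution as the decisive property. Their theorem, however, requires quantitative Hölder bounds, whereas uniqueness is qualitative and carries no rate. This leads to the following question.

> *If the fluid dual is unique, and nothing else is assumed, can any online policy have a better regret rate than CE?*

We show that no policy has a better regret exponent.

**Algorithmic contribution.** Suppose that duals are unique and that the optimal online policy has regret at most $\varphi(n)$ at horizon $n$, for every inventory. Theorem 3.1 bounds the regret of CE by
$$C_\gamma\sum_{n\le T}\frac{\varphi(n)}{n}+O(\log^2T),$$
provided $\varphi(2n)\le2^\gamma\varphi(n)$ for some $\gamma<1/2$. The factor $C_\gamma$ depends on neither the distribution nor the number of resources. The bound also holds, with $\log^3T$ in place of $\log^2T$, for an empirical version of CE that does not know the distribution. Theorem 3.3 is a local version, and Theorem 3.4 identifies the optimal exponent.

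| | Condition on the distribution | Must be known | Guarantee for re-solving |
|---|---|---|---|
| Jasin and Kumar (2012) | finite support, non-degeneracy | yes | $O(1)$ |
| Bray (2025) | smoothness, non-degeneracy, quadratic growth | no | $O(\log T)$ |
| Jiang et al. (2025) | uniform quadratic growth | yes | $O(\log T)$ |
| Chen and Wang (2025) | two Hölder classes | yes | worst-case rate of the class, up to logarithms |
| **This work** | **dual uniqueness** | **no** | **optimal exponent for each distribution** |

**Insights on dual uniqueness.** At a fixed inventory ratio, the optimal regret is always $o(\sqrt T)$. Theorem 4.1 gives the exact $\sqrt T$ coefficient of CE whenever the optimal duals have a common support. In that case, non-uniqueness makes CE suboptimal in order. Proposition 4.2 shows that this converse can fail when the supports differ.

**Analytical methodology.** We compare the two regrets without computing either. Let $\Delta_n$ be the gap between the fluid and hindsight values at horizon $n$. We first show that $\Delta_n$ controls the regret of CE on every instance. We then prove a doubling inequality: if some policy has small regret at horizon $n$, then the worst-case value of $\Delta_n/\sqrt n$ hardly decreases when $n$ doubles. Dual uniqueness forces this value to tend to zero, so it must have been small to begin with.

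### 1.1 Related Literature

**Analysis of CE.** Lueker (1998), Jasin and Kumar (2012), Li and Ye (2022), Balseiro et al. (2024), Bray (2025) and Jiang et al. (2025) obtain constant or nearly logarithmic regret under regularity conditions. The closest work is Chen and Wang (2025), to whom the focus on dual uniqueness is due. Bumpensanti and Wang (2020) and Besbes et al. (2025) give particular instances on which re-solving has regret $\Omega(\sqrt T)$.

**Policies beyond CE.** For finitely many request types, Reiman and Wang (2008) obtain regret $o(\sqrt T)$. Arlotto and Gurvich (2019), Bumpensanti and Wang (2020) and Vera and Banerjee (2021) obtain bounded regret. Besbes et al. (2025), Jiang et al. (2025) and Zhang (2026b) allow continuous rewards and non-unique duals. Their explicit rates require finitely many consumption directions and power-law bounds on the reward mass.

**Lower bounds.** The lower bounds of Bray (2025), Besbes et al. (2025) and Zhang (2026a,b) concern structured families. Bray relates regret to fluctuations of the hindsight price. A Jensen gap of that price drives the multisecretary bounds of Zhang (2026a). Step 2 of Appendix D uses a multi-resource form of this idea.

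**Tools.** We use the martingale view of the normalized inventory from Jasin and Kumar (2012) and the expansion of the dual objective from Li and Ye (2022). Condition (d) of Theorem 3.4 is a pairwise form of the Bernstein condition in statistical learning (Bartlett and Mendelson, 2006). The limit of $\Delta_n/\sqrt n$ at a fixed inventory ratio is classical (Shapiro, 1991).

### 1.2 Organization

Section 2 gives the model and Section 3 the main results. Section 4 treats non-unique duals. Section 5 derives Theorem 3.1 from three lemmas, and Section 6 concludes. The appendices contain all remaining proofs.

## 2 Problem Formulation

### 2.1 Model

There are $m$ resources with initial inventory $b\in\mathbb R^m_{\ge0}$, and $T$ i.i.d. requests with law $F$. A request $\xi$ lists $K$ options $(a^k,r^k)$, each consisting of a consumption vector and a reward. The option $(a^0,r^0)=(0,0)$, rejection, is always available. Ordinary OLP is the case $K=1$. Throughout, for some $\alpha\in(0,1]$,
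$$r^k\in[0,1],\qquad a^k_i\in\{0\}\cup[\alpha,1].$$
Up to scaling this is the boundedness condition of Chen and Wang, except that zero entries are allowed.

An online policy, possibly randomized, sees each request and irrevocably takes an option that fits the remaining inventory. It may know $F$, $b$ and $T$.

**The two relaxations.** The hindsight value $V^{\rm hind}_{b,T}$ is the expected optimum of the linear program that sees all requests and may mix their options. The fluid value $V(d)$ is the largest expected reward from one request, over randomized rules whose expected consumption is at most $d$. Put
$$\ell(\lambda,\xi)=\max_{0\le k\le K}(r^k-\lambda\cdot a^k),\qquad f(\lambda)=\mathbb E\,\ell(\lambda,\xi),\qquad f_d(\lambda)=d\cdot\lambda+f(\lambda).$$
Raising a price above $1/\alpha$ does not change $\ell$. So with $\Omega=[0,2/\alpha]^m$, strong duality gives
$$V(d)=\min_{\lambda\in\Omega}f_d(\lambda),\qquad V^{\rm hind}_{b,T}=\mathbb E\min_{\lambda\in\Omega}\Big\{b\cdot\lambda+\sum_{t\le T}\ell(\lambda,\xi_t)\Big\}.\tag{1}$$
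We use (1) as the definition when $d$ or $b$ has negative entries. A measurable minimizer in the second formula is a *hindsight dual*. Let
$$G_d(\lambda)=f_d(\lambda)-V(d),\qquad\Lambda(d)=\{\lambda\in\Omega:G_d(\lambda)=0\}.$$

**Performance metric.** The regret $\mathrm{Reg}_{b,T}(\pi)$ is $V^{\rm hind}_{b,T}$ minus the expected reward of $\pi$. Its infimum over online policies is $\mathrm{Reg}^*_{b,T}$. The fluid regret $\mathrm{Reg}^{\rm fl}_{b,T}(\pi)$ uses the larger benchmark $TV(b/T)$. For $d\ge0$, the two benchmarks differ by
$$\Delta_n(d)=nV(d)-V^{\rm hind}_{nd,n}\in[0,n].$$

The letter $C$ denotes absolute constants, and $\kappa$ denotes constants depending only on $m,K,\alpha$. Both may change from line to line. We set $L=1+2m/\alpha$. Unmarked maxima are over $\lambda\in\Omega$.

### 2.2 The Certainty Equivalent Heuristic

Suppose that $s$ periods remain, counting the current one, and that the inventory is $B_s$. Let $d_s=B_s/s$.

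**CE** computes an optimal fluid solution for $d_s$ and draws an option from it. It takes that option if it fits, and rejects otherwise. Any measurable choice of optimal solution is allowed. When ties have probability zero, this is the usual bid-price rule.

**Empirical CE (ECE)** does not know $F$. It rejects the first request. In period $t\ge2$ it computes
$$\nu\in\arg\min_{\lambda\in\Omega}\Big\{d_s\cdot\lambda+\frac1{t-1}\sum_{j<t}\frac1T\log\sum_{k=0}^Ke^{T(r_j^k-\lambda\cdot a_j^k)}\Big\}.$$
It then draws option $k$ with probability $p_k(\nu,\xi_t)\propto e^{T(r_t^k-\nu\cdot a_t^k)}$ and takes it if it fits. This is the re-solving rule of Li and Ye (2022), with a smoothing of size $1/T$ to break ties.

### 2.3 Assumptions

Define
$$\sigma^2(\lambda,\lambda')=\operatorname{Var}\big(\ell(\lambda,\xi)-\ell(\lambda',\xi)\big),\qquad J(\lambda,\lambda')=\frac{f(\lambda)+f(\lambda')}2-f\Big(\frac{\lambda+\lambda'}2\Big).$$
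Both functions are continuous and nonnegative.

**Assumption 2.1 (Dual uniqueness).** For every $d\in[0,1]^m$ and all $\lambda,\lambda'\in\Lambda(d)$, we have $\sigma(\lambda,\lambda')=0$.

This is weaker than requiring $\Lambda(d)$ to be a single point. It ignores harmless multiplicity, such as that caused by a duplicated resource. Appendix A shows that it is equivalent to
$$J(\lambda,\lambda')=0\ \Longrightarrow\ \sigma(\lambda,\lambda')=0\qquad(\lambda,\lambda'\in\Omega),\tag{2}$$
and that it holds in the following examples with $K=1$.

**Example 2.1.** The law of $a$ is arbitrary, and given $a$ the support of $r$ is an interval starting at $0$. Atoms, singular parts and arbitrarily thin densities are allowed.

**Example 2.2.** The support of $F$ is the closure of a connected open subset of $\mathbb R^{m+1}$ and contains a point with $r=0$.

These examples contain the two classes of Chen and Wang, and they restrict only the support.

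## 3 Main Results

### 3.1 Achievable regret

**Theorem 3.1 (CE is rate-optimal).** *Let Assumption 2.1 hold. Let $\gamma\in[0,1/2)$, and let $\varphi\ge0$ satisfy $\varphi(2n)\le2^\gamma\varphi(n)$. Suppose that $\mathrm{Reg}^*_{b,n}\le\varphi(n)$ for all $b$ and $n$. Then for all $b$ and all $T\ge2$,*
$$\mathrm{Reg}_{b,T}(\mathsf{CE})\le\mathrm{Reg}^{\rm fl}_{b,T}(\mathsf{CE})\le\frac{C}{(1-2\gamma)^2}\sum_{n=1}^T\frac{\varphi(n)}n+\kappa\log^2T.$$
*The same bound holds for ECE with $\log^3T$ in place of $\log^2T$.*

**Corollary 3.2.** *Let Assumption 2.1 hold, and take all regrets in the worst case over $b$.*

1. *If some online policy has regret $O(T^\gamma)$ with $\gamma>0$, then so do CE and ECE.*
2. *If some online policy has regret $O(\log^pT)$ with $p\ge1$, then CE has regret $O(\log^{p+1}T)$.*
3. *CE, ECE and the optimal policy have the same exponent $\limsup_T\log(1+\mathrm{Reg})/\log T$.*

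Many distributions have multiple duals only at a few prices. CE remains optimal away from those prices.

**Theorem 3.3 (Local version).** *Let $O\subseteq\Omega$ be relatively open, and let $U=\{d\in[0,1]^m:\Lambda(d)\cap O\ne\emptyset\}$. Suppose that $\Lambda(d)$ is a single point for each $d\in U$, and that $\sup_{d\in U}\mathrm{Reg}^*_{Td,T}=O(T^\gamma)$ for some $\gamma\in[0,1/2)$. Then for every $\varepsilon>0$, CE and ECE have regret $O(T^{\gamma+\varepsilon})$ at $b=Td$, uniformly on compact subsets of $U$.*

### 3.2 Fundamental regret lower bound

**Theorem 3.4 (The optimal exponent).** *For every $F$ and every $\gamma\in(0,1/2)$, the following are equivalent.*

- (a) *Assumption 2.1 holds and $\sup_b\mathrm{Reg}^*_{b,T}=O(T^\gamma)$.*
- (b) $\sup_b\mathrm{Reg}^{\rm fl}_{b,T}(\mathsf{CE})=O(T^\gamma)$.
- (c) $\sup_{d\ge0}\Delta_T(d)=O(T^\gamma)$.
- (d) *For some finite $M$, we have $\sigma\le M\,J^{(1-2\gamma)/(2-2\gamma)}$ on $\Omega\times\Omega$.*

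In particular, if duals are unique and (d) fails, then no online policy has worst-case regret $O(T^\gamma)$. This lower bound applies to every such distribution, with any number of resources.

## 4 Does Dual Non-Uniqueness Cause CE to Fail?

Fix any $F$ and any $d\ge0$. Let $A(\xi)$ be the mean consumption of request $\xi$ under an optimal fluid solution. Let $Z\sim N(0,\operatorname{Cov}A)$ and
$$w(d)=\mathbb E\max_{\lambda\in\Lambda(d)}Z\cdot\lambda.$$
For $\lambda,\lambda'\in\Lambda(d)$, complementary slackness gives $(\lambda-\lambda')\cdot A=\ell(\lambda',\xi)-\ell(\lambda,\xi)$ almost surely. So $w(d)$ does not depend on the chosen solution, and it vanishes exactly when $\sigma=0$ on $\Lambda(d)\times\Lambda(d)$.

**Theorem 4.1.** *Let $b=Td$ and $T\to\infty$. Then:*

1. $\mathrm{Reg}^*_{b,T}=o(\sqrt T)$.
2. $\mathrm{Reg}_{b,T}(\mathsf{CE})\le(\pi/2-1)\,w(d)\sqrt T+o(\sqrt T)$.
3. *Equality holds in part 2 if all $\lambda\in\Lambda(d)$ have the same set of positive coordinates.*

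Part 1 extends the result of Reiman and Wang (2008). It shows that the loss in part 3 is also a loss against the optimal online policy. The hypothesis of part 3 cannot be dropped.

**Proposition 4.2.** *Let $m=2$ and $K=1$. Let $(a,r)$ equal $((1,0),1)$, $((0,1),1)$ or $((1,1),\frac12)$ with probabilities $\frac14,\frac14,\frac12$, and let $d=(\frac12,\frac12)$. Then $w(d)>0$, but $\mathrm{Reg}_{Td,T}(\mathsf{CE})=O(1)$ for even $T$.*

In this example the price jumps between the two resources, but the jumps never cause a wrong decision.

## 5 Proof Sketch

This section states three lemmas, which are proved in Appendices B–D, and deduces Theorem 3.1 from them. The lemmas hold for every $F$.

### 5.1 Regret decomposition

**Lemma 5.1.** *For all $d\ge0$ and $T\ge2$,*
$$\mathrm{Reg}^{\rm fl}_{Td,T}(\mathsf{CE})\le C\sum_{n=1}^T\frac{\Delta_n(d)}n+\kappa\log^2T.$$
*The same holds for ECE with $\log^3T$ in place of $\log^2T$.*

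### 5.2 Concentration analysis

A *response* to $\mu\in\Omega$ is a measurable choice $(A(\xi),R(\xi))$ from the convex hull of the options such that $R-\mu\cdot A=\ell(\mu,\xi)$ almost surely. The *canonical* response takes the first maximizing option. Given a response, define
$$\rho(\lambda,\xi)=\ell(\lambda,\xi)-\ell(\mu,\xi)+(\lambda-\mu)\cdot A(\xi),\qquad D(\lambda)=\mathbb E\rho(\lambda,\xi).$$
Since $\rho=\ell(\lambda,\xi)-R+\lambda\cdot A$, we have $0\le\rho\le L$. With $z_t(\lambda)=f(\lambda)-\ell(\lambda,\xi_t)$,
$$z_t(\lambda)=z_t(\mu)+(\lambda-\mu)\cdot(A(\xi_t)-\mathbb EA)+D(\lambda)-\rho(\lambda,\xi_t),\tag{3}$$
$$f_d(\lambda)=f_d(\mu)+(d-\mathbb EA)\cdot(\lambda-\mu)+D(\lambda).\tag{4}$$
We use two consequences of (4) repeatedly.

- If $d=\mathbb EA$, then $\mu\in\Lambda(d)$, the response is an optimal fluid solution, and $G_d=D$. So every price is optimal for some $d\in[0,1]^m$.
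- If $\mu\in\Lambda(d)$, then every optimal fluid solution is a response to $\mu$ with $\mathbb EA\le d$ and $\mu\cdot(d-\mathbb EA)=0$. For such a response, $D\le G_d$.

**Lemma 5.2.** *Fix a response to $\mu$, and let $Z\sim N(0,\operatorname{Cov}A)$. Let $d\ge0$ and $n\ge1$.*

(a) *We have*
$$nf_d(\mu)-V^{\rm hind}_{nd,n}\ge\mathbb E\max\big\{(\sqrt nZ-n(d-\mathbb EA))\cdot(\lambda-\mu)-2nD(\lambda)\big\}-\kappa\log2n.$$

(b) *Suppose that $\mu\in\Lambda(d)$ and the response is an optimal fluid solution. With $\Psi_c=\mathbb E\max\{\sqrt nZ\cdot(\lambda-\mu)-cnG_d(\lambda)\}$,*
$$\Psi_2-\kappa\log2n\le\Delta_n(d)\le\Psi_{1/2}+\kappa\log2n.$$
*In particular, $\Delta_n(d)\le\kappa\sqrt n$.*

(c) *If $\mu\in\Lambda(d)$ and $\zeta$ is the norm of a standard Gaussian vector in $\mathbb R^m$, then*
$$\Delta_n(d)\le\mathbb E\max\big\{\sqrt n\,\zeta\,\sigma(\lambda,\mu)-nJ(\lambda,\mu)/2\big\}+\kappa\log2n.$$

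### 5.3 Doubling the horizon

It is convenient to index the gap by a price instead of an inventory. Let
$$\Theta_n(\mu)=\min_{d\in[0,1]^m}\big\{nf_d(\mu)-V^{\rm hind}_{nd,n}\big\}=\min_{d\in[0,1]^m}\big\{\Delta_n(d)+nG_d(\mu)\big\}.$$
Since every price is optimal for some $d$, we have $0\le\Theta_n\le\sup_d\Delta_n(d)$.

Conversely, let $\hat\lambda$ be a hindsight dual for $(nd,n)$, with mean $\mu$. Using $\hat\lambda$ in (1) gives $V^{\rm hind}_{nd',n}\le V^{\rm hind}_{nd,n}+n(d'-d)\cdot\mu$ for every $d'$. Hence
$$\Delta_n(d)\le\Theta_n(\mathbb E\hat\lambda),\qquad\text{and so}\qquad\max_\mu\Theta_n(\mu)=\sup_{d\ge0}\Delta_n(d).\tag{5}$$

**Lemma 5.3 (Doubling inequality).** *Let $\mu\in\Omega$, let $1\le k\le n/2$ be integers, and put $\theta=k/n$. There are $d\in[0,1]^m$ and a random $\mu'\in\Omega$ with mean $\mu$ such that*
$$\frac{\Theta_n(\mu)}{\sqrt n}\le(1+\theta)\,\frac{\mathbb E\,\Theta_{2n}(\mu')}{\sqrt{2n}}+\frac{10\,\mathrm{Reg}^*_{nd,n}+\kappa\log2n}{\theta\sqrt n}.$$
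*Moreover, $\mathbb E\|\mu'-\mu\|^2\le\kappa\theta$, and almost surely $G_d(\mu')\le2\theta+\kappa\sqrt{(\log2n)/n}$.*

The factor $1+\theta$ can be made arbitrarily close to $1$. This is what allows the inequality to be iterated infinitely often.

### 5.4 Proof of Theorem 3.1

Let $x_n=\sup_d\Delta_n(d)/\sqrt n$ and $y_n=(10\varphi(n)+\kappa\log2n)/\sqrt n$, with $\kappa\ge2$ as in Lemma 5.3.

*The limit.* By (2) and compactness, for each $\varepsilon>0$ there is a finite $M$ with $\sigma\le\varepsilon+M\sqrt J$ on $\Omega^2$. Lemma 5.2(c) then gives
$$\Delta_n(d)\le\varepsilon\sqrt{mn}+mM^2/2+\kappa\log2n\qquad\text{for all }d.$$
Hence $x_n\to0$. This is the only use of Assumption 2.1.

*The recursion.* We claim that for every real $\theta>0$,
$$x_n\le(1+\theta)x_{2n}+4(1+1/\theta)y_n.$$
If $n=1$ or $\theta<1/n$, this follows from $x_n\le\sqrt n$ and $y_n\ge1/\sqrt n$. Otherwise apply Lemma 5.3 and (5) with $k=\lfloor n\min(\theta,1/2)\rfloor$. Minimizing over $\theta$ gives
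$$\sqrt{x_n}\le\sqrt{x_{2n}}+2\sqrt{y_n}.$$

Iterating and using $x_n\to0$, we obtain $\sqrt{x_n}\le2\sum_{j\ge0}\sqrt{y_{2^jn}}$. Now $\varphi(2^jn)\le2^{j\gamma}\varphi(n)$ and $\sum_j2^{-j(1-2\gamma)/4}\le C/(1-2\gamma)$. Therefore
$$\sup_d\Delta_n(d)\le\frac{C\varphi(n)}{(1-2\gamma)^2}+\kappa\log2n.$$
Lemma 5.1 completes the proof. ∎

Corollary 3.2 follows by taking $\varphi(n)=Mn^\gamma$, or $\varphi(n)=M\log^p(n+n_0)$ with $n_0$ large. For $\gamma\ge1/2$, Lemmas 5.1 and 5.2(b) already give fluid regret at most $\kappa\sqrt T$.

## 6 Concluding Remarks

When fluid duals are unique, neither a more elaborate policy nor knowledge of the distribution improves the regret exponent of re-solving. When they are not unique and have a common support, the cost of re-solving is $(\pi/2-1)w\sqrt T$ to leading order.

Three questions remain. First, our comparison with the optimal policy is uniform over a set of inventories and concerns growth in $T$. We do not claim it for each single pair $(b,T)$. Second, in the polylogarithmic range we lose logarithmic factors, which may be removable. Third, we do not determine the $\sqrt T$ coefficient of CE when the optimal duals have different supports.

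## Appendix A. Analysis of Assumption 2.1 and the Examples

Two points of $\Lambda(d)$ have $J=0$, so (2) implies Assumption 2.1. Conversely, let $J(\lambda,\lambda')=0$, and choose $d\in[0,1]^m$ for which the midpoint is optimal. Then $G_d(\lambda)+G_d(\lambda')=2J=0$, so both points lie in $\Lambda(d)$.

For $K=1$, $J(\lambda,\lambda')=0$ means that $r$ is almost never strictly between $a\cdot\lambda$ and $a\cdot\lambda'$.

In Example 2.1, for almost every $a$ these two numbers are then either equal or both at least the top of the conditional support. In both cases $\ell(\lambda,\xi)=\ell(\lambda',\xi)$.

In Example 2.2, let $\lambda\ne\lambda'$. The support is covered by the closed sets $\{r\ge\max(a\cdot\lambda,a\cdot\lambda')\}$ and $\{r\le\min(a\cdot\lambda,a\cdot\lambda')\}$. They meet in a subspace of codimension two, whose removal cannot disconnect a connected open set. So the support lies in one of them. It cannot lie in the first, because the point with $r=0$ has $a>0$ and would force $\lambda=\lambda'=0$. In the second, $\ell(\lambda,\xi)=\ell(\lambda',\xi)=0$.

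## Appendix B. Proof of Lemma 5.1

Appendix G defines the grids $\Omega_n$ and proves Lemmas G.1 and G.2.

Index each period by the number $s$ of periods left, so that $\xi_T$ arrives first, and put $t=T-s+1$. Let $(a_s,r_s)$ be the option actually taken. Then
$$d_{s-1}=d_s+\frac{d_s-a_s}{s-1},\qquad e_s(\lambda):=\ell(\lambda,\xi_s)-r_s+\lambda\cdot a_s\in[0,L].\tag{6}$$
Let $\bar e_s$ be the conditional mean of $e_s$ given the earlier periods.

For CE put $\bar z_s=0$. For ECE let $\bar z_s$ be the average of $z_j$ over $j>s$, with $\bar z_T=0$. In both cases let
$$c_s=\min_\Omega(f_{d_s}-\bar z_s)\in[0,1],\qquad h_s=f_{d_s}-\bar z_s-c_s\ge0.$$

**Step 1: one period.** We show that for each $\eta\in(0,1]$ there is a random $X_s\ge0$ with
$$\bar e_s(\lambda)\le(1+\eta)h_s(\lambda)+X_s\qquad\text{for all }\lambda\in\Omega.\tag{7}$$
Here $\mathbb EX_s\le\kappa/s$ for CE, and $\mathbb EX_s\le\kappa/s+\kappa(\log T)/(\eta t)$ for ECE.

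Under CE, the drawn option has mean reward $V(d_s)$ and mean consumption at most $B_s/s$. By Markov's inequality it fails to fit with probability at most $m/s$. Hence $\bar e_s\le h_s+Lm/s$.

Under ECE the case $t=1$ is trivial. For $t\ge2$, consider the functions
$$a^\nu(\xi)=\sum_kp_k(\nu,\xi)a^k,\qquad e^\nu(\lambda,\xi)=\ell(\lambda,\xi)-\sum_kp_k(\nu,\xi)(r^k-\lambda\cdot a^k).$$
The functions $a_i^\nu$ and $e^\nu$ take values in $[0,L]$ and are $\kappa T$-Lipschitz in $(\lambda,\nu)$. Write $\hat{\mathbb E}$ for the average over past requests. By Lemma G.1 on $\Omega_{T^2}\times\Omega_{T^2}$, all these functions $g$ simultaneously satisfy
$$\mathbb Eg\le(1+\eta)\hat{\mathbb E}g+X,$$
for some $X\ge0$ with mean at most $\kappa(\log T)/(\eta t)$.

Now let $\nu$ be the price chosen by ECE. First-order optimality says that $(d_s-\hat{\mathbb E}a^\nu)\cdot(\lambda-\nu)\ge0$ on $\Omega$. Since the entropy of $p$ is at most $\log(K+1)$, we also have $\sum_kp_k(r^k-\nu\cdot a^k)\ge\ell(\nu,\xi)-\log(K+1)/T$. Together these give
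$$\hat{\mathbb E}e^\nu(\lambda,\cdot)\le h_s(\lambda)-h_s(\nu)+\kappa/T\le h_s(\lambda)+\kappa/T.$$

It remains to bound the probability that the drawn option does not fit. If $\nu_i<2/\alpha$, optimality gives $\hat{\mathbb E}a_i^\nu\le d_{s,i}$. If $\nu_i=2/\alpha$, then $a_i^\nu\le Ke^{-T}$. Resource $i$ can block an option only if $B_{s,i}<1$, that is, $d_{s,i}<1/s$. In that case the option uses resource $i$ with probability at most $\mathbb Ea_i^\nu/\alpha\le\kappa(1/s+X)$. This proves (7).

**Step 2: a pathwise identity.** Let $N_s=\sum_{j>s}(r_j-c_j)/(j-1)$, and put
$$y_s=c_s+N_s,\qquad Y_s=f_{d_s}+N_s=y_s+h_s+\bar z_s,\qquad\delta_s=V(d)-\mathbb Ey_s.$$
Since $\sum_sy_s=c_1+\sum_{s\ge2}r_s$, the fluid regret is at most $1+\sum_s\delta_s$. Also $\delta_T=0$ and $\delta_1\ge-2-\log T$. By (6),
$$Y_{s-1}-Y_s=\frac{h_s+\bar z_s-z_s-e_s}{s-1}.$$

Fix $1\le\tau<T$, and let $P_s=(1+\tau/s)/2$. In Steps 2–4, sums run over $\tau<s\le T$. Define
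$$w_s=\frac{P_{s-1}}{s-1},\qquad q_s=P_{s-1}-P_s=\frac\tau{2s(s-1)}.$$
We have $P_\tau=1$ and $P_T+\sum q_s=1$. Summing $P_{s-1}Y_{s-1}-P_sY_s$ therefore gives
$$V(d)-(Y_\tau-\bar z_\tau)=\sum q_s(V(d)-y_s)+I+W-P_TG_d,\tag{8}$$
where
$$I=\sum\big[w_se_s-(w_s+q_s)h_s\big],\qquad W=\bar z_\tau+\sum\big[w_sz_s-(w_s+q_s)\bar z_s\big].$$
The maximum over $\Omega$ of the left side of (8) is $V(d)-y_\tau$. Since $d_\tau\ge0$, rounding the maximizer down to $\Omega_T$ loses at most $1/T$.

**Step 3: the term $I$.** Let $u=\tau/(8L)$. Then $uw_sL\le1$ and $uLw_s^2\le q_s/2$. Since $e^x\le1+x+x^2$ for $|x|\le1$, successive conditioning gives, for each $\lambda$,
$$\mathbb E\exp\Big(u\sum\big[w_se_s-(w_s+q_s/2)\bar e_s\big]\Big)\le1.$$
By Lemma G.1, the maximum of this sum over $\Omega_T$ has mean at most $\kappa(\log T)/\tau$.

Next apply (7) with $\eta=q_s/(2w_s+q_s)\ge\tau/(6s)$. Because $w_s+q_s\le3/s$, this gives $(w_s+q_s/2)\bar e_s-(w_s+q_s)h_s\le3X_s/s$. Hence
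$$\mathbb E\max_{\Omega_T}I\le\kappa(\log T)^\iota/\tau,$$
where $\iota=1$ for CE and $\iota=2$ for ECE.

**Step 4: the term $W$.** Write $W=\sum\beta_sz_s$ with deterministic weights, and let $p=\min(\tau,T-\tau)$. For ECE and $s<T$, the weights of $\bar z_s$ have Euclidean norm $(T-s)^{-1/2}$ and maximum $(T-s)^{-1}$. We also have $\sum w_s^2\le2/\tau$ and $\sum_{0<s<T}(s(T-s))^{-1/2}\le\pi$. The triangle inequality gives, for both policies,
$$\|\beta\|_2\le12/\sqrt p,\qquad\|\beta\|_\infty\le B/p,\qquad\text{with }B=C(\log T)^{\iota-1}\ge1.$$

Let $n=\lfloor p/10^4\rfloor$. If $n=0$, Hoeffding's inequality gives $\mathbb E\max_{\Omega_T}W\le\kappa(\log T)/p$.

Otherwise $\|\beta\|_2\le1/(8\sqrt n)$. Expand $W$ by (3), using $\mu\in\Lambda(d)$ and an optimal fluid solution. The term $\sum\beta_sz_s(\mu)$ has mean zero. With $u'=n/(BL)$, the bounds $\mathbb E\rho^2\le LD\le LG_d$ give
$$\mathbb E\exp\Big(u'\Big[\sum\beta_s(D(\lambda)-\rho(\lambda,\xi_s))-G_d(\lambda)/4\Big]\Big)\le1.$$
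So the maximum of the bracket over $\Omega_T$ has mean at most $\kappa B(\log T)/n$.

For the linear term, apply Lemma G.2 with weights $n\beta_s/B$. Increasing the scale of $Z$ can only increase the mean of a convex function, so
$$\mathbb E\max\Big\{(\lambda-\mu)\cdot\sum\beta_s(A(\xi_s)-\mathbb EA)-\frac{G_d(\lambda)}4\Big\}\le\mathbb E\max\Big\{\frac{Z\cdot(\lambda-\mu)}{8\sqrt n}-\frac{G_d(\lambda)}4\Big\}+\frac{\kappa B\log T}n.$$
The expectation on the right equals $\Psi_2/(8n)$. By Lemma 5.2(b) and $P_T\ge1/2$,
$$\mathbb E\max_{\Omega_T}(W-P_TG_d)\le\frac{\Delta_n(d)}{8n}+\frac{\kappa(\log T)^\iota}p.$$

**Step 5: summation.** We have shown that
$$\delta_\tau\le\sum_{s>\tau}\frac{\tau\,\delta_s}{2s(s-1)}+\frac{\Delta_n(d)}{8n}+\frac{\kappa(\log T)^\iota}p,$$
where the middle term is absent if $n=0$. Sum over $\tau$. The first terms add up to $\frac14\sum_{s\ge2}\delta_s$, which can be moved to the left using the bound on $\delta_1$. Each $n$ arises from at most $2\cdot10^4$ values of $\tau$, and $\sum_\tau1/p\le C\log T$. ∎

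## Appendix C. Proof of Lemma 5.2

Let $S=\sum_{t\le n}(A(\xi_t)-\mathbb EA)$. By (1) and the definition of $\rho$,
$$nf_d(\mu)-V^{\rm hind}_{nd,n}=\mathbb E\max\Big\{(S-n(d-\mathbb EA))\cdot(\lambda-\mu)-\sum_{t\le n}\rho(\lambda,\xi_t)\Big\}.$$
By Lemma G.1 on $\Omega_n$, the last sum lies between $nD/2$ and $2nD$ for all $\lambda$, up to an additive error of mean at most $\kappa\log2n$. After either replacement, the maximum is a deterministic $\kappa$-Lipschitz function of $S$. Lemma G.2 then replaces $S$ by $\sqrt nZ$ at cost $\kappa\log2n$. This proves (a).

In the setting of (b), we have $(d-\mathbb EA)\cdot(\lambda-\mu)=G_d-D\ge0$. The two resulting penalties satisfy $G_d+D\le2G_d$ and $G_d-D/2\ge G_d/2$, which proves (b).

For (c), use the response in (b). Let $\Sigma=\operatorname{Cov}A$ and $\|v\|_\Sigma^2=v^\top\Sigma v$. The definition of $\rho$ gives
$$Z\cdot(\lambda-\mu)\le\zeta\|\lambda-\mu\|_\Sigma\le\zeta\big(\sigma(\lambda,\mu)+\sqrt{LD(\lambda)}\big).$$
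Next, $\zeta\sqrt{nLD}\le L\zeta^2+nD/4$. Finally, $G_d(\lambda)\ge D(\lambda)=2J(\lambda,\mu)+2D(\frac{\lambda+\mu}2)\ge2J(\lambda,\mu)$. Substituting these three bounds into $\Psi_{1/2}$ gives (c). ∎

## Appendix D. Proof of Lemma 5.3

**Step 1: an inventory whose hindsight dual has mean $\mu$.** Let $d$ attain the minimum defining $\Theta_n(\mu)$. Then $d$ maximizes the concave function $V^{\rm hind}_{nd,n}-nd\cdot\mu$ on $[0,1]^m$.

It also maximizes this function on $\mathbb R^m$. Indeed, $\ell$ is nonincreasing and 1-Lipschitz in each $\lambda_i$. For $d_i\le0$ one may therefore take $\lambda_i=2/\alpha$ in (1), so the function is nondecreasing in $d_i$. For $d_i\ge1$ one may take $\lambda_i=0$, so it is nonincreasing in $d_i$.

Thus $n\mu$ is a supergradient of $d\mapsto V^{\rm hind}_{nd,n}$ at $d$. For an integrable random concave function that is finite on $\mathbb R^m$, every supergradient of the expectation is the mean of a measurable selection of supergradients (Rockafellar and Wets, 1982). Here the supergradients of the integrand are $n$ times the minimizers in (1). So there is a hindsight dual $\hat\lambda$ with mean $\mu$. Averaging over permutations, we may take $\hat\lambda$ symmetric in $\xi_1,\dots,\xi_n$.

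Let $\mathcal F$ be the $\sigma$-field of the first $k$ requests, and put
$$\mu'=\mathbb E[\hat\lambda\mid\mathcal F],\qquad\Gamma=\mathbb E[f(\hat\lambda)-f(\mu')]\ge0.$$

The centered conditional means of $\hat\lambda$ given $\lfloor n/k\rfloor$ disjoint blocks of size $k$ are projections onto orthogonal subspaces, and they have equal norms. Bessel's inequality gives $\mathbb E\|\mu'-\mu\|^2\le\kappa\theta$.

Optimality of $\hat\lambda$ gives
$$G_d(\hat\lambda)\le\frac2n\max\Big|\sum_{t\le n}z_t(\lambda)\Big|.\tag{9}$$
The first $k$ terms contribute at most $2\theta$. The others are independent of $\mathcal F$, and by Hoeffding's inequality on $\Omega_n$ they contribute at most $\kappa\sqrt{(\log2n)/n}$ in mean. Jensen's inequality gives the stated bound on $G_d(\mu')$.

**Step 2: the optimal regret controls $\Gamma$.** Let any online policy with inventory $nd$ take the options $(a_t,r_t)$. By feasibility, its regret is at least
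$$\mathbb E\sum_{t\le n}\big[\ell(\hat\lambda,\xi_t)-r_t+\hat\lambda\cdot a_t\big].$$
Every term is nonnegative, so we may drop those with $t>k$. For $t\le k$, non-anticipativity gives $\mathbb E[r_t-\hat\lambda\cdot a_t]=\mathbb E[r_t-\mu'\cdot a_t]\le\mathbb E\,\ell(\mu',\xi_t)$. Hence
$$\mathrm{Reg}^*_{nd,n}\ge\mathbb E\sum_{t\le k}\big[\ell(\hat\lambda,\xi_t)-\ell(\mu',\xi_t)\big].\tag{10}$$

Write $\rho^\nu$ and $D^\nu$ for the quantities attached to the canonical response to $\nu$. Let $\nu$ be $\mu'$ rounded down to $\Omega_n$. Lemma G.1 on $\Omega_n\times\Omega_n$, with Lipschitz continuity in $\lambda$, gives
$$k\,\mathbb ED^\nu(\hat\lambda)\le2\,\mathbb E\sum_{t\le k}\rho^\nu(\hat\lambda,\xi_t)+\kappa\log2n.$$
Condition the linear terms on $\mathcal F$. On the left, $\mathbb ED^\nu(\hat\lambda)=\Gamma+\mathbb ED^\nu(\mu')\ge\Gamma$. On the right, $\mathbb E\rho^\nu(\hat\lambda,\xi_t)\le\mathbb E[\ell(\hat\lambda,\xi_t)-\ell(\mu',\xi_t)]+2/n$. By (10),
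$$k\,\Gamma\le2\,\mathrm{Reg}^*_{nd,n}+\kappa\log2n.\tag{11}$$

**Step 3: exchangeability.** Let $n'=n-k$. By Jensen's inequality and the symmetry of $\hat\lambda$,
$$\Theta_n(\mu)=nf(\mu)-\mathbb E\sum_{t\le n}\ell(\hat\lambda,\xi_t)\le\mathbb E\sum_{t\le n}z_t(\hat\lambda)=\frac n{n'}\,\mathbb E\sum_{t>k}z_t(\hat\lambda).$$
Condition on $\mathcal F$, and let $A,\rho,D$ belong to the canonical response to $\mu'$. Let $\bar A$ be the mean of $A(\xi)$ for a fresh request, and let $S=\sum_{t>k}(A(\xi_t)-\bar A)$. We have $\mathbb ED(\hat\lambda)=\Gamma$. So (3) and $\rho\ge0$ give
$$\frac{\Theta_n(\mu)}{\sqrt n}\le\sqrt{\frac n{n'}}\;\mathbb E\Big[\frac S{\sqrt{n'}}\cdot(\hat\lambda-\mu')\Big]+\sqrt n\,\Gamma.\tag{12}$$

**Step 4: transfer to horizon $2n$.** Still given $\mathcal F$, let $d'$ attain the minimum defining $\Theta_{2n}(\mu')$. Define the $\kappa$-Lipschitz function
$$\psi(x)=\max\Big\{\big(x-\sqrt{2n}\,(d'-\bar A)\big)\cdot(\lambda-\mu')-2\sqrt{2n}\,D(\lambda)\Big\}.$$
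Lemma 5.2(a) at horizon $2n$, followed by Lemma G.2, gives
$$\frac{\Theta_{2n}(\mu')}{\sqrt{2n}}\ge\mathbb E\big[\psi(S/\sqrt{n'})\mid\mathcal F\big]-\frac{\kappa\log2n}{\sqrt n}.$$
Bound $\psi$ from below by taking $\lambda=\hat\lambda$. The term containing $d'$ has conditional mean zero. Therefore
$$\mathbb E\Big[\frac S{\sqrt{n'}}\cdot(\hat\lambda-\mu')\Big]\le\frac{\mathbb E\,\Theta_{2n}(\mu')}{\sqrt{2n}}+2\sqrt{2n}\,\Gamma+\frac{\kappa\log2n}{\sqrt n}.$$

Substitute this into (12). For $\theta\le1/2$ we have $\sqrt{n/n'}\le\min(1+\theta,\sqrt2)$. The terms in $\Gamma$ therefore total at most $5\sqrt n\,\Gamma$, and (11) finishes the proof. ∎

## Appendix E. Proofs of Theorems 3.3 and 3.4

### E.1 Proof of Theorem 3.3

We iterate Lemma 5.3 with a weight that penalizes leaving $O$. We may assume $\varepsilon<1/2-\gamma$.

Let $\mathcal K\subset U$ be compact. Its optimal prices form a compact set $P\subset O$. Write $P^r$ for the closed $\ell_\infty$-neighborhood of $P$ in $\Omega$ of radius $r$. Choose $r>0$ with $P^{3r}\subset O$, and let $\delta=\varepsilon r/2$. There is $\eta>0$ such that, for $d\in[0,1]^m$, $\mu\in P^{2r}$ and $\lambda\in\Omega$,
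$$G_d(\mu)\le\eta\ \text{ and }\ G_d(\lambda)\le\eta\quad\Longrightarrow\quad\|\lambda-\mu\|_\infty\le\delta.\tag{13}$$
Otherwise a convergent subsequence would give an inventory in $U$ with two optimal duals.

Fix $d^0\in\mathcal K$ and a large $n$. Let $\mu^0$ be the mean of a hindsight dual for $(nd^0,n)$. By (9) and (13), $\mu^0\in P^r$. Put $u=(\log n)/r$ and $n_j=2^jn$, and define
$$Q(\mu)=\sum_i\cosh\big(u(\mu_i-\mu^0_i)\big),\qquad x_j=\max_{\mu\in\Omega}\frac{\Theta_{n_j}(\mu)}{\sqrt{n_j}\,Q(\mu)}.$$

Outside $P^{2r}$ we have $Q\ge n/2$, so by Lemma 5.2(b) the ratio is at most $\kappa/n$.

For $\mu\in P^{2r}$, apply Lemma 5.3 at horizon $n_j$ with $k=\lceil n_j^{1-\varepsilon}\rceil$. For large $n$, both $G_d(\mu')$ and, by Jensen's inequality, $G_d(\mu)$ are at most $\eta$. So (13) gives $d\in U$ and $\|\mu'-\mu\|_\infty\le\delta$. Since $\mathbb E\mu'=\mu$ and $e^{u\delta}=n^{\varepsilon/2}$, Taylor's formula gives
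$$\mathbb EQ(\mu')\le\big(1+\kappa u^2e^{u\delta}n_j^{-\varepsilon}\big)Q(\mu)\le\big(1+n_j^{-\varepsilon/3}\big)Q(\mu).$$
Consequently,
$$x_j\le\max\Big\{\frac\kappa n,\ (1+2n_j^{-\varepsilon})(1+n_j^{-\varepsilon/3})\,x_{j+1}+O\big(n_j^{\gamma+\varepsilon-1/2}\log n_j\big)\Big\}.$$

By the argument of Appendix A, $J(\lambda,\mu)=0$ with $\mu\in P^{2r}$ forces $\lambda=\mu$. As in Section 5.4, it follows that $\Theta_N/\sqrt N\to0$ uniformly on $P^{2r}$. Hence $\limsup_jx_j\le\kappa/n$.

The multiplicative factors in the recursion have a bounded product, so $x_0=O(n^{\gamma+\varepsilon-1/2}\log n)$. By (5), $\Delta_n(d^0)\le m\sqrt n\,x_0$. All bounds are uniform over $d^0\in\mathcal K$. Since $\varepsilon$ is arbitrary, Lemma 5.1 finishes the proof. ∎

### E.2 Proof of Theorem 3.4

Theorem 3.1 gives (a)⇒(b). Every policy has fluid regret at least $\Delta_T(d)$, so (b)⇒(c). Lemma 5.1 gives (c)⇒(b).

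Let $p=(1-2\gamma)/(2-2\gamma)$. Under (d), Young's inequality gives $\sqrt n\,\zeta MJ^p-nJ/2\le M'\zeta^{2-2\gamma}n^\gamma$ for a constant $M'$. Lemma 5.2(c) then gives (c), and hence (b). Since (d) also implies (2), we obtain (d)⇒(a).

It remains to prove (c)⇒(d). Given $\lambda,\lambda'$, take a response to their midpoint, and let $d=\mathbb EA$ and $\Sigma=\operatorname{Cov}A$. Then $G_d=D$ and $D(\lambda)+D(\lambda')=2J$. Restricting the maximum in $\Psi_2$ to these two points gives
$$\Delta_n(d)\ge\sqrt{n/(2\pi)}\,\|\lambda-\lambda'\|_\Sigma-4nJ-\kappa\log2n.$$
Also $\sigma(\lambda,\lambda')\le\|\lambda-\lambda'\|_\Sigma+2\sqrt{2LJ}$. So (c) implies
$$\sigma=O\big(n^{\gamma-1/2}+\sqrt n\,J+\sqrt J\big),$$
uniformly in $n,\lambda,\lambda'$. Take $n=\lceil J^{-1/(1-\gamma)}\rceil$, or let $n\to\infty$ if $J=0$. ∎

## Appendix F. Proofs in Section 4

### F.1 Proof of Theorem 4.1

Write $\Lambda=\Lambda(d)$ and $w=w(d)$, and fix $\mu\in\Lambda$. Lemma 5.2(b) and dominated convergence give
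$$\Delta_T(d)=w\sqrt T+o(\sqrt T).\tag{14}$$
The function $V$ is nondecreasing and Lipschitz, and Danskin's theorem gives $V(d+x)=V(d)+\min_\Lambda\lambda\cdot x+o(\|x\|)$. Hence, uniformly over random $X$ with $\mathbb E\|X\|^2=O(1/T)$,
$$\mathbb EV(d+X)=V(d)+\mathbb E\min_\Lambda\lambda\cdot X+o(T^{-1/2}).\tag{15}$$

**Part 2.** Use the indexing of Appendix B, and let $\bar a_s$ be the conditional mean of $a_s$. By (6), $d_\tau=d+M_\tau+U_\tau$, where
$$M_\tau=\sum_{s>\tau}\frac{\bar a_s-a_s}{s-1},\qquad U_\tau=\sum_{s>\tau}\frac{d_s-\bar a_s}{s-1}\ge0.$$
Let $g_\tau=V(d)-\mathbb EV(d_\tau)$. The drawn option fails to fit with probability at most $m/s$, so the fluid regret is $\sum_\tau g_\tau+O(\log T)$. Since $\mathbb E\|M_\tau\|^2\le2m/\tau$, we have $g_\tau\le\kappa/\sqrt\tau$.

Fix $\varepsilon\in(0,1)$, and let $\tau\ge\tau_0=\lceil\varepsilon T\rceil$. For $\lambda\in\Lambda$,
$$(\lambda-\mu)\cdot(a_s-A(\xi_s))=e_s(\lambda)-e_s(\mu).$$
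By feasibility, $\sum_s\mathbb Ee_s(\lambda)$ is at most the fluid regret, which is $O(\sqrt T)$. So $(\lambda-\mu)\cdot M_\tau$ differs from $(\lambda-\mu)\cdot\sum_{s>\tau}(\mathbb EA-A(\xi_s))/(s-1)$ by a martingale with second moment $O(T^{-3/2})$.

The same estimate holds for the maximum difference over $\Lambda$, because finitely many vectors span $\Lambda-\mu$. Lemma G.2 now gives
$$-\mathbb E\min_\Lambda\lambda\cdot M_\tau=w\sqrt{1/\tau-1/T}+o(T^{-1/2}),\tag{16}$$
uniformly in $\tau\ge\tau_0$. By (15) and $U_\tau\ge0$, the right side of (16) bounds $g_\tau$ from above.

Sum over $\tau$, let $T\to\infty$, and then let $\varepsilon\to0$. Since $\int_0^1\sqrt{1/x-1}\,dx=\pi/2$, the fluid regret is at most $(\pi/2)w\sqrt T+o(\sqrt T)$. Subtracting (14) proves part 2.

**Part 3.** Let $\mathcal I$ be the common support. Suppose that $d'\ge0$ satisfies $d'_i\ge d_i-\delta$ for all $i$, and $d'_i\le d_i+\delta$ for $i\in\mathcal I$. Every $\lambda'\in\Lambda(d')$ then has
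$$G_d(\lambda')\le(d-d')\cdot(\lambda'-\mu)\le\kappa\delta.$$
For a small fixed $\delta$, compactness forces $\lambda'_i>0$ on $\mathcal I$. So every optimal fluid solution at $d'$ consumes exactly $d'_i$ of each $i\in\mathcal I$. If $d_s$ is such a $d'$, then $d_{s,i}-\bar a_{s,i}\le m/s$ on $\mathcal I$.

By Doob's inequality, $\max_{\tau\ge\tau_0}\|M_\tau\|_\infty\le\delta/2$ with probability $1-O(1/T)$. On this event and for large $T$, downward induction gives $U_{\tau,i}\le m/\tau$ for all $i\in\mathcal I$ and $\tau\ge\tau_0$. Off this event, $U_\tau$ is bounded by a constant depending on $\varepsilon$ and $d$. Hence $\mathbb E\max_\Lambda\lambda\cdot U_\tau=O(1/T)$.

Since $V(d_\tau)\le V(d)+\min_\Lambda\lambda\cdot M_\tau+\max_\Lambda\lambda\cdot U_\tau$, the right side of (16) also bounds $g_\tau$ from below. The last $\tau_0$ periods earn at most $\tau_0\mathbb EV(d_{\tau_0})$. They therefore contribute at least $\tau_0g_{\tau_0}\ge-o(\sqrt T)$ to the fluid regret. Summing as before proves equality.

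**Part 1.** Follow one fixed optimal fluid solution for $T-\tau_0$ periods, and then run CE. By Chebyshev's inequality, all options drawn in the first phase fit with probability $1-O(1/T)$. Let $S$ be their centered total consumption. The expected reward is at least
$$(T-\tau_0)V(d)+\tau_0\,\mathbb EV(d-S/\tau_0)-\kappa\sqrt{\tau_0}-O(1).$$
Each drawn option is optimal at every $\lambda\in\Lambda$, so its consumption has the same inner product with $\lambda-\mu$ as $A(\xi)$ does. By (15) and Lemma G.2, the fluid regret is at most $w\sqrt T+\kappa\sqrt{\varepsilon T}+o(\sqrt T)$. Subtract (14) and let $\varepsilon\to0$. ∎

### F.2 Proof of Proposition 4.2

Both $(\frac12,0)$ and $(0,\frac12)$ are optimal duals. The difference of their losses is not constant, so $w(d)>0$.

Let $u_s=\min(d_{s,1},d_{s,2})$. While $u_s\in[\frac14,\frac34]$, both inventories are positive integers, so every request fits. During this time CE accepts all single-resource requests, and bundles of total probability $u_s-\frac14$.

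Each coordinate of $d_s$ has nonnegative drift, and the currently smaller one has zero drift. So $u_s-\frac12$ is bounded above by one martingale and below by the minimum of two others. All three have increments at most $1/(s-1)$.

Let $s^*$ be the number of periods left when $u_s$ first leaves $[\frac14,\frac34]$, or $1$ if it never does. The maximal Azuma inequality gives $\mathbb P(s^*\ge s)\le3e^{-cs}$ for an absolute $c>0$.

Let $\lambda$ put price $\frac12$ on the resource that is scarcer at $s^*$, and price $0$ on the other. The inventory of that resource is at most $s^*+1$, and $e_s(\lambda)=0$ for all $s>s^*$. By weak duality, the regret is at most
$$\mathbb E\Big[\sum_se_s(\lambda)+\lambda\cdot B_0\Big]\le\mathbb E\big[Ls^*+(s^*+1)/2\big]=O(1).\qquad∎$$

## Appendix G. Auxiliary Lemmas and Their Proofs

Let $\Omega_n=\Omega\cap(mn)^{-1}\mathbb Z^m$, so that $\log|\Omega_n|\le\kappa\log2n$. Rounding down to $\Omega_n$ moves a point by at most $1/n$ in $\ell_1$. The functions $\ell,f,\rho,D$ are 1-Lipschitz in $\lambda$ for this norm.

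**Lemma G.1.** *If $u>0$ and $\mathbb Ee^{uX_j}\le1$ for $j=1,\dots,N$, then $\mathbb E\max_jX_j\le(\log N)/u$. In particular, for $N$ functions $g$ with values in $[0,L]$ and any $\eta\in(0,1]$,*
$$\mathbb E\max_g\Big\{\sum_{t\le n}g(\xi_t)-2n\mathbb Eg\Big\}\le L\log N,\qquad\mathbb E\max_g\Big\{n\mathbb Eg-(1+\eta)\sum_{t\le n}g(\xi_t)\Big\}\le\frac{2L\log N}\eta.$$

*Proof.* By Jensen's inequality, $\exp(u\,\mathbb E\max_jX_j)\le\sum_j\mathbb Ee^{uX_j}\le N$. The two special cases follow from $e^x\le1+2x$ and $e^{-\eta x}\le1-\eta x/(1+\eta)$ on $[0,1]$, with $x=g/L$. ∎

The next bound is a standard application of Lindeberg's method. Zhai (2018) proves a stronger statement for equal weights.

**Lemma G.2.** *Let $X_j\in[-1,1]^m$ be i.i.d. with mean zero and covariance $\Sigma$, and let $Z\sim N(0,\Sigma)$. Take finitely many weights $|c_j|\le1$, and put $v=\sum c_j^2$. For every 1-Lipschitz $\psi$,*
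$$\Big|\mathbb E\psi\Big(\sum c_jX_j\Big)-\mathbb E\psi(\sqrt v\,Z)\Big|\le\kappa\log(2+v).$$

*Proof.* Work in the range of $\Sigma$. Add an independent copy of $Z$ to both arguments, at cost at most $2\sqrt m$. Then replace the $X_j$ by independent Gaussian vectors, one at a time.

At step $j$, the argument contains an independent $N(0,v_{j-1}\Sigma)$ term, where $v_j=1+\sum_{i\le j}c_i^2$. After averaging over it, the third derivative in a direction $x$ is at most $\|x\|\,(x^\top\Sigma^+x)/v_{j-1}$ in absolute value. To see this, put one derivative on $\psi$ and two on the Gaussian density.

The first two moments of $X_j$ and $Z$ agree, and $\|x\|\,(x^\top\Sigma^+x)$ has mean at most $\kappa$ under both laws. So step $j$ costs at most $\kappa c_j^2/v_{j-1}\le2\kappa\log(v_j/v_{j-1})$. These bounds telescope. ∎
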